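# Thick families of geodesics: optimal scales of differentiability and an exact nonembeddability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartland proved that a complete metric space with a thick family of geodesics contains a non-Euclidean measured subset on which Lipschitz maps into Radon–Nikodým spaces are differentiable along a lacunary sequence of scales. We obtain differentiability outside an arbitrarily sparse set of scales. We also obtain it at all scales in mean, and at all scales for the length metric. A counterexample shows that the sparseness bound is optimal. We answer Gartland's questions (Q1), (Q2), (Q3) and (Q5) negatively. Finally, in finite Hausdorff dimension, we give a differentiation criterion that is necessary and sufficient for the nonembeddability of every set of positive measure.

## 1. Introduction

"Embeds" means "embeds bi-Lipschitzly" unless stated otherwise. An *RNP space* is a Banach space $B$ such that every Lipschitz map $\mathbb R\to B$ is differentiable almost everywhere. Lebesgue measure is written $|\cdot|$. Tangent cones are ultralimits of rescalings.

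Let $\Gamma$ be a nonempty family of geodesics in $(M,d)$ with common endpoints, normalized to have domain $[0,1]$. Following Ostrovskii [O], $\Gamma$ is *thick* if:

- it is closed under switching from one member to another at a time when they agree;
- there is $\alpha\in(0,1]$ such that for every $\gamma\in\Gamma$ and finite $T\subset[0,1]$ there are $\tilde\gamma\in\Gamma$ and $0=q_0<s_1<q_1<\dots<s_m<q_m=1$ with
$$T\subset\{q_i\},\qquad \tilde\gamma(q_i)=\gamma(q_i),\qquad \sum_i d(\gamma(s_i),\tilde\gamma(s_i))\ge\alpha .$$

Given $X\subset M$, a function $\pi:X\to\mathbb R$ and maps $f,f':X\to B$, put
$$\operatorname{err}_f(x,r)=\frac1r\sup_{y\in X,\ d(x,y)<r}\big\|f(y)-f(x)-(\pi(y)-\pi(x))f'(x)\big\| .$$

A space $(X,d,\mu)$, with $\mu$ a finite Borel measure, is a *Lipschitz differentiability space* (LDS) if almost all of it is covered by countably many charts. A chart is a Borel set $U$ with a Lipschitz map $\varphi:X\to\mathbb R^k$, $k\ge0$, with the following property. For every Lipschitz $f:X\to\mathbb R$ and a.e. $x\in U$, there is a unique linear $\xi$ such that $f(y)-f(x)=\xi(\varphi(y)-\varphi(x))+o(d(x,y))$.

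### Previous results

Cheeger and Kleiner [CK] showed that a space embeds in no RNP space if all RNP-valued Lipschitz maps on it are differentiable a.e. and it has non-Euclidean tangents on a set of positive measure. Caamaño, Eriksson-Bique and Soultanis [CES] recently showed that real-valued differentiability suffices: an LDS that embeds in an RNP space is rectifiable. Thick families are a second obstruction [O].

To my knowledge, the best result connecting the two obstructions for general metric spaces is the following.

**Theorem (Gartland [G, Theorem 1.3]).** *If $M$ is complete and contains a thick family, there are a compact $X\subset M$, a probability measure $\mu$ on $X$, a Lipschitz $\pi:X\to[0,1]$ and scales $r_i(x)\to0$ with two properties. Every Lipschitz map $f$ from $X$ to an RNP space has a derivative $f'$ with $\operatorname{err}_f(x,Rr_i(x))\to0$ for a.e. $x$ and all $R\ge1$. On a set of positive measure, some tangent cone along $(r_i(x))$ does not embed topologically in $\mathbb R$.*

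His scales satisfy $r_{i+1}/r_i\to0$. He obtained all scales when $M$ is a Banach space without the RNP. He also asked the following questions about complete metric spaces.

- (Q1) Is the Cheeger–Kleiner criterion necessary for nonembeddability in RNP spaces?
- (Q2) Is a weak form of it, such as the one above, necessary?
- (Q3) Does local embeddability in RNP spaces imply global embeddability?
- (Q5) Is there a universal bound on the distortion needed to embed an embeddable space?

His question (Q4) was answered positively in [AGPP].

### New results

**Theorem A.** *Let $M$ be complete and contain a thick family. Let $\omega:(0,1)\to(0,\infty)$ be nonincreasing, with $\omega(r)\to\infty$ as $r\to0$, however slowly. Then there are a compact $X\subset M$ with finite length metric $d_X$, a probability measure $\mu$ on $X$, a $1$-Lipschitz $\pi:X\to[0,1]$, and sets $E_x\subset(0,1)$ satisfying*
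$$\int_{E_x\cap(r,1)}\frac{ds}{s}\le\omega(r)\qquad(x\in X,\ 0<r<1),\tag{1}$$
*such that every Lipschitz map $f$ from $X$ to an RNP space has a derivative $f'$ with properties (a)–(c).*

*(a) For a.e. $x$, $\operatorname{err}_f(x,r)\to0$ as $r\to0$ with $r\notin E_x$.*

*(b) $\int\operatorname{err}_f(x,r)\,d\mu(x)\to0$ as $r\to0$, with no exceptional scales.*

*(c) For a.e. $x$, $f(y)-f(x)-(\pi(y)-\pi(x))f'(x)=o(d_X(x,y))$ as $y\to x$. This holds even if $f$ is Lipschitz only for $d_X$.*

*Moreover:*

*(d) For a.e. $x$ there are $r_i\to0$ such that, for each $R>0$, eventually $Rr_i\notin E_x$, and every tangent cone at $x$ along $(r_i)$, for $d$ or for $d_X$, contains a topological circle.*

Parts (a) and (d) contain Gartland's theorem. The scales in $(r,1)$ have logarithmic measure $\log(1/r)$, so (1) makes the exceptional scales an arbitrarily thin part of them. Parts (c) and (d) say that $(X,d_X,\mu)$ satisfies the full Cheeger–Kleiner criterion.

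The condition $\omega\to\infty$ cannot be removed.

**Theorem B.** *There is a compact space $M$ containing a thick family with the following property. If $X\subset M$ is Borel and $(X,d,\mu)$ is an LDS, then almost all of $X$ is covered by countably many sets that embed in $\mathbb R$, and at a.e. point every tangent cone is a point or is bi-Lipschitz equivalent to $\mathbb R$.*

*For this $M$, no choice of $X,\mu,\pi,E_x$ satisfies (1), (a) and (d) with $\omega$ bounded, even if (a) is required only for real-valued $f$.*

This is a compact counterexample to (Q1). The next theorem answers (Q5), (Q3) and (Q2).

**Theorem C.** *For every $D\ge1$ there is a compact space that embeds in $\mathbb R^2$, but whose embeddings in RNP spaces all have distortion at least $D$. There is a complete, separable, locally compact space $Z$ that embeds in no RNP space, but has a Lipschitz, locally bi-Lipschitz map to $\mathbb R^2$.*

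Every blow-up of this map, on any subset and along any scales, is bi-Lipschitz. So no criterion that works by producing a degenerate blow-up applies to $Z$.

Differentiation does give an exact criterion if one asks about sets of positive measure. Say that distinct points $y,z$ of a compact space $K$ are *$(A,\eta)$-joined in $K$* if there are a compact set $S$ with $\{0,l\}\subset S\subset[0,l]$ and a $1$-Lipschitz map $\gamma:S\to K$ such that
$$\gamma(0)=y,\qquad\gamma(l)=z,\qquad l\le A\,d(y,z),\qquad |[0,l]\setminus S|\le\eta\,d(y,z).$$
Call $K$ *collapsing* if, for every $k$, every Lipschitz $\varphi:K\to\mathbb R^k$ and every $\eta>0$, there is $A$ such that $K$ has arbitrarily close $(A,\eta)$-joined pairs with $|\varphi(y)-\varphi(z)|\le\eta\,d(y,z)$.

**Theorem D.** *Let $\mu$ be a finite Borel measure on a complete separable metric space of finite Hausdorff dimension. The following are equivalent.*

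*(i) No set of positive measure embeds in an RNP space.*

*(ii) No set of positive measure embeds in the reflexive space $Y=\big(\bigoplus_n\ell_\infty^n\big)_{\ell_2}$.*

*(iii) Every compact set of positive measure is collapsing.*

Thus the single space $Y$ is as good a target as all RNP spaces together, up to countable decompositions and null sets. Theorem D does not characterize embeddability of the whole space, and I do not settle that problem.

**Sources of the methods.** The graphs in §3 adapt Gartland's construction. Lemma 1 replaces his conditional expectations and maximal inequality. The principle behind it, that nearby curves have almost parallel images, appears in [DE] and [EJ]. Building nondifferentiable functions from nearly flat pieces (§4) follows [B]. Approximation by chain metrics (§6) is a standard device; compare [B, AGPP, BES]. Embedding one range of scales at a time is in the spirit of [BL].

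## 2. Neighbouring curves

Give $\Omega=\{0,1\}^{\mathbb N}\times[0,1]$ the product $\mathbb P$ of the fair coin measure and Lebesgue measure. Call $\tau$ an *$n$-neighbour* of $\sigma$ if the first digit in which they differ is the $n$th.

**Lemma 1.** *Let $B$ be an RNP space, and let $F:\Omega\to B$ be continuous and uniformly Lipschitz in the second variable. For a.e. $(\sigma,t)$, the derivative $v=\partial_tF(\sigma,t)$ exists and $\sigma$ has $n$-neighbours $\sigma^n$ with the following property. For every sequence $l_n\to0$ there are $\varepsilon_n\to0$ such that*
$$\|F(\tau,s)-F(\tau,t)-(s-t)v\|\le\varepsilon_n|s-t|\qquad\big(\tau\in\{\sigma,\sigma^n\},\ |s-t|\le l_n\big).\tag{2}$$

*Proof.* The range of $F$ is separable. By the RNP and Fubini's theorem, $\partial_tF$ exists a.e. and is measurable. By the theorems of Egorov and Lusin, almost all of $\Omega$ is covered by countably many compact sets $K$ on which $\partial_tF$ is continuous and the difference quotients converge uniformly.

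By martingale convergence, for a.e. $(\sigma,t)\in K$ the section $\{\tau:(\tau,t)\in K\}$ has relative measure tending to $1$ in the cylinder fixed by $\sigma_1,\dots,\sigma_{n-1}$. Once this relative measure exceeds $1/2$, the section contains an $n$-neighbour $\sigma^n$. Choose the finitely many earlier neighbours arbitrarily. Then $\partial_tF(\sigma^n,t)\to v$, and (2) follows from the uniform convergence. ∎

## 3. Proof of Theorem A

Let $\pi$ be the distance from the common initial point of $\Gamma$, so that $\pi(\gamma(t))=t$. We call $\pi(x)$ the *time* of $x$.

### 3.1. Bubbles

An *arc* $e$ is the restriction of a member of $\Gamma$ to a nondegenerate closed interval $I_e$. We identify it with its image. Arcs can meet only at equal times. Let $I_e^*$ be the concentric closed interval of length $(1-\alpha/8)|I_e|$.

A *bubble* on $e$ is an arc $b$, with $I_b\subset I_e$, that agrees with $e$ exactly at the two endpoints of $I_b$. Its *height* is $\max_t d(b(t),e(t))$, which is at most $|I_b|$. Its two *sides* are $b$ and $e|_{I_b}$.

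**Lemma 2.** *There are numbers $\theta(e)\ge0$ with the following properties.*

1. *If a member of $\Gamma$ is cut into arcs $e_1,\dots,e_k$, then $\sum_i\theta(e_i)\ge\alpha$.*
2. *For every arc $e$ and $\delta>0$ there is a finite, possibly empty, family of bubbles on $e$ with nonoverlapping intervals $I_b\subset I_e^*$, such that $|I_b|\le\delta$, each $b$ has height at least $\frac\alpha4|I_b|$, and $\sum_b|I_b|\ge\theta(e)-\frac\alpha2|I_e|$.*

*Proof.* For finite $T\subset I_e$, consider finite families of bubbles on $e$ whose intervals do not overlap and have no point of $T$ in their interiors. Let $\theta(e,T)$ be the supremum of their total heights, and put $\theta(e)=\inf_T\theta(e,T)$.

For (1), take finite sets $T_i\subset I_{e_i}$ and apply thickness to their union together with the cutting times. Each $s_j$ with $\gamma(s_j)\ne\tilde\gamma(s_j)$ lies in a component of $\{\gamma\ne\tilde\gamma\}$ contained in $(q_{j-1},q_j)$. This component gives a bubble of height at least $d(\gamma(s_j),\tilde\gamma(s_j))$. Hence $\sum_i\theta(e_i,T_i)\ge\alpha$.

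For (2), let $T$ be a partition of $I_e$ of mesh at most $\delta$ containing the endpoints of $I_e^*$. Take a family of total height at least $\theta(e)-\frac\alpha8|I_e|$. Discarding the bubbles outside $I_e^*$ loses at most $\frac\alpha8|I_e|$ in height. Discarding those of height below $\frac\alpha4|I_b|$ loses at most $\frac\alpha4|I_e|$. The total length of the rest is at least their total height. ∎

### 3.2. The space

We build finite graphs $G_0\subset G_1\subset\cdots\subset M$. Their edges are arcs that meet only at common endpoints. We also define $\gamma^n_\sigma\in\Gamma$, a concatenation of edges of $G_n$ depending only on $\sigma_1,\dots,\sigma_n$.

Let $G_0$ be one member of $\Gamma$, regarded as a single edge of generation $0$. Let $\gamma^0_\sigma$ be this geodesic, and put $\rho_0=1$.

At step $n\ge1$, pick an edge $e_n$ of $G_{n-1}$ of least generation. Let $\Delta_n>0$ be the distance from $e_n(I_{e_n}^*)$ to the other edges, with $\Delta_1=1$. Choose $\delta_n>0$ so that
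$$\delta_n\le8^{-n}\min(\rho_{n-1},\Delta_n,|I_{e_n}|),\qquad \omega(n\delta_n)\ge n\log(3n).\tag{3}$$
Take the bubbles given by Lemma 2 for $e_n$ and $\delta_n$. They miss the other edges, since $\delta_n<\Delta_n$. Cut $e_n$ into arcs of length at most $\delta_n$, so that each $e_n|_{I_b}$ is one of them. Form $G_n$ by replacing $e_n$ with these arcs and the bubbles, all assigned to the next generation.

If $\gamma_\sigma^{n-1}$ traverses $e_n$ and $\sigma_n=1$, obtain $\gamma^n_\sigma$ by rerouting it through all the new bubbles. Otherwise put $\gamma^n_\sigma=\gamma^{n-1}_\sigma$. In both cases $\gamma_\sigma^n\in\Gamma$.

Almost surely, $\gamma^n_\sigma(t)$ is interior to an edge. So we can choose $0<\rho_n\le\delta_n$ such that, with probability at least $1-2^{-n}$, this point is at distance at least $\rho_n$ from all other edges of $G_n$. This completes step $n$.

Each generation is finite, so every edge is eventually replaced. Edges created at step $m$ have length at most $\delta_m$, so $|I_{e_n}|\to0$.

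The curves $\gamma_\sigma^n$ converge, uniformly on $\Omega$, to geodesics $\gamma_\sigma$. Each $\gamma_\sigma$ passes through all vertices of $G_n$ that lie on $\gamma^n_\sigma$. Put
$$\Phi(\sigma,t)=\gamma_\sigma(t),\qquad X=\Phi(\Omega),\qquad\nu=\Phi_\#\mathbb P .$$
Then $X$ is compact. It contains every $G_n$, as one sees from eventually zero sequences $\sigma$.

Let $p_n:G_n\to G_{n-1}$ send $b(t)$ to $e_n(t)$ for each new bubble $b$, and fix all other points. It does not increase distances within the union of $e_n$ and its bubbles. If $z$ is on a new bubble and $w$ is on an old edge other than $e_n$, then
$$d(z,w)\ge d(p_nz,w)-\delta_n\ge(1-8^{-n})\,d(p_nz,p_nw).$$
So all compositions of the maps $p_n$ are $2$-Lipschitz. It follows that, for $x=\gamma_\sigma(t)$, the point $x_n=\gamma_\sigma^n(t)$ depends only on $x$. Also, $x_m$ and $x_{m-1}$ are joined in $G_m$ by a path of length at most $\delta_m$. Therefore
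$$\pi(x_n)=\pi(x),\qquad d(x_n,y_n)\le2d(x,y),\qquad d_X(x,x_n)\le2\delta_{n+1}.\tag{4}$$
In particular $d_X$ is finite and $\Phi$ is $d_X$-continuous. So $d_X$ and $d$ induce the same topology.

### 3.3. The exceptional scales

Discard the $\nu$-null set of points whose time is the time of some vertex. For any other $x$, let $a_n=a_n(x)$ be the edge of $G_n$ containing $x_n$. Then $|I_{a_n}|\to0$. By Borel–Cantelli, for a.e. $x$ there is a least $N=N(x)\ge1$ such that
$$d(x_n,G_n\setminus a_n)\ge\rho_n\qquad(n\ge N).\tag{5}$$
Call such points *regular*, and set $E_x=\emptyset$ at all other points.

Let $x$ be regular, with time $t$. If $a_n$ is a side of a bubble $b$ of step $n$, put $h_n=d(b(t),e_n(t))$. Otherwise put $h_n=0$. For $n\ge N$, either $h_n=0$ or
$$\rho_n\le h_n\le|I_{a_n}|\le\delta_n .$$
Define
$$E_x=\bigcup\Big\{[h_n/3,\ nh_n]\ :\ n\ge N,\ \ 0<h_n<\tfrac\alpha8|I_{a_n}|\Big\}.$$

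The $n$th interval has logarithmic measure $\log(3n)$ and lies in $V_n=[\rho_n/3,n\delta_n]$. By (3), the $V_n$ are disjoint and $\max V_{n+1}/\min V_n\to0$.

If $E_x$ meets $(r,1)$, let $n$ be the largest index with $n\delta_n>r$. The integral in (1) is then at most $n\log(3n)\le\omega(n\delta_n)\le\omega(r)$. This proves (1).

If $r\in E_x\cap V_n$, then $\pi(x)\in I_{e_n}$. Since $\pi_\#\nu$ is Lebesgue measure and $|I_{e_n}|\to0$,
$$\nu\{x:r\in E_x\}\to0\qquad(r\to0).\tag{6}$$

### 3.4. Differentiability

Let $f$ be an RNP-valued map that is $L$-Lipschitz for $d_X$, and put $F=f\circ\Phi$. Writing $a_n^-,a_n^+$ for the initial and final points of $a_n$, define
$$f'(x)=\lim_n\frac{f(a_n^+)-f(a_n^-)}{|I_{a_n}|}$$
where the limit exists, and $f'(x)=0$ elsewhere.

Fix $(\sigma,t)$ as in Lemma 1, with $x=\gamma_\sigma(t)$ regular. This covers $\nu$-almost every $x$. Since $\gamma_\sigma$ passes through $a_n^\pm$, we have $f'(x)=v$. We use (2) with $l_n=|I_{a_{n-1}}|$.

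Let $0<d(x,y)<\rho_N/2$, and put $s=\pi(y)$. By (4) and (5), $y_N\in a_N$. Since $y\ne x$, there is a least $n>N$ with $y_n\notin a_n$. Again by (4) and (5), $d(x,y)\ge\rho_n/2$. Hence, as $y\to x$,
$$n\to\infty\qquad\text{and}\qquad\delta_{n+1}=o(d(x,y)).$$

We have $y_{n-1}\in a_{n-1}$. If $a_{n-1}\ne e_n$, then $p_n^{-1}(a_{n-1})=a_n$, contradicting $y_n\notin a_n$. So $a_{n-1}=e_n$, and $y_n=\gamma^n_\tau(s)$ for some $\tau\in\{\sigma,\sigma^n\}$. By (4), $\|f(y)-F(\tau,s)\|\le4L\delta_{n+1}$. Now (2) gives
$$\|f(y)-f(x)-(s-t)v\|\le o(d(x,y))+J,\qquad\text{where } J=\|F(\tau,t)-F(\sigma,t)\|.\tag{7}$$

Let $u$ be an endpoint of $I_{a_n}$ nearest to $t$, and put $\lambda=|u-t|$. Both $\gamma_\sigma$ and $\gamma_\tau$ pass through the vertex $e_n(u)$. Applying (2) to both curves at time $u$ gives
$$J\le2\varepsilon_n\lambda.\tag{8}$$

*Proof of (c).* A path in $X$ from $x$ to $y$ projects to a path in $G_n$ from $x_n$ to $y_n$. The projected path passes through an endpoint of $a_n$. Projection preserves time, so $d_X(x,y)\ge\lambda$. Now (7) and (8) give (c).

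*Proof of (a).* Suppose $f$ is $L$-Lipschitz for $d$. Then (4) also gives
$$J\le L(h_n+4\delta_{n+1}).\tag{9}$$
Let $d(x,y)<r$ with $r\notin E_x$. If $s\notin I_{a_n}$, then $\lambda\le|s-t|\le r$, and (8) gives $J=o(r)$.

If $s\in I_{a_n}$, then $a_n$ is one side of a bubble of step $n$, and $y_n$ is on the other side. Thus
$$0<h_n\le d(x_n,y_n)+|s-t|\le3r .$$
Since $r\notin E_x$, one of the following holds.

- We have $h_n\ge\frac\alpha8|I_{a_n}|$. Then $\lambda\le24r/\alpha$, and (8) gives $J=o(r)$.
- We have $h_n<r/n$. Then (9) gives $J=o(r)$.

These estimates are uniform in $y$, which proves (a).

*Proof of (b).* We have $\operatorname{err}_f\le2L$. So (b), for $\nu$, follows from (a), (6) and bounded convergence.

### 3.5. Tangent cones

Let $S_k$ be the set of regular $x$ such that $h_n\ge\frac\alpha8|I_{a_n}|$ at some step $n$ for which $e_n$ has generation $k$.

At some stage $m$, all edges have generation $k$. Fix $\sigma$. By Lemma 2, the bubbles later placed on the edges of $\gamma_\sigma^m$ have total length at least $\alpha/2$. For each such bubble $b$, the distance between its sides is a $2$-Lipschitz function of time. It vanishes at the endpoints and has maximum at least $\frac\alpha4|I_b|$. So it is at least $\frac\alpha8|I_b|$ on an interval of length $\frac\alpha8|I_b|$.

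Integrating in $\sigma$ gives $\nu(S_k)\ge\alpha^2/16$. Hence $S_\infty=\limsup_kS_k$ has positive measure. Let $\mu$ be the normalized restriction of $\nu$ to $S_\infty$. Parts (a)–(c) remain valid for $\mu$.

For $x\in S_\infty$, list the steps $n_i\ge N$ with $h_{n_i}\ge\frac\alpha8|I_{a_{n_i}}|$, and put $r_i=|I_{a_{n_i}}|$. Then $r_i\in V_{n_i}$ and $E_x\cap V_{n_i}=\emptyset$. By the separation of the $V_n$, for each $R>0$ we eventually have $Rr_i\notin E_x$.

The corresponding bubble lies within $2\delta_{n_i+1}=o(r_i)$ of $x$. In any tangent cone along $(r_i)$, for either metric, its sides give two unit-length geodesics with common endpoints. At some parameter they are at least $\alpha/8$ apart. They can meet only at equal parameters, so their union contains a circle. This proves (d). ∎

## 4. Proof of Theorem B

Put $\ell_n=4^{-n^2}$. An *$n$-interval* is an interval $[k\ell_n,(k+1)\ell_n]\subset[0,1]$ with $k$ an integer. For a $1$-periodic, $1$-Lipschitz function $g:\mathbb R\to[0,1]$, put $g_n(t)=\ell_ng(t/\ell_n)$ and
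$$\Psi(\sigma,t)=(t,\ \sigma_1g_1(t),\ \sigma_2g_2(t),\ \dots)\in c_0,\qquad M_g=\Psi(\Omega).$$
The space $M_g$ is compact, and each $\Psi(\sigma,\cdot)$ is a geodesic. For $x=\Psi(\sigma,t)$, write $\pi(x)=t$ and $x(n)=\sigma_ng_n(t)$.

In this section $M=M_g$ with $g=\operatorname{dist}(\cdot,\mathbb Z)^2$. Thus
$$g_n=\ell_nw_n^2,\qquad\text{where } w_n(t)=\operatorname{dist}(t/\ell_n,\mathbb Z).$$
The bubbles of $M$ end in cusps. We will show that branching forces long, nearly parallel strands near the cusps, and that these are incompatible with differentiability.

The finite concatenations of the curves $\Psi(\sigma,\cdot)$ form a thick family. Indeed, given such a curve and a finite set $T$, add the concatenation times to $T$. Flip the $n$th digit on each $n$-interval disjoint from $T$. The curve is unchanged at the endpoints of these intervals and moves by $\ell_n/4$ at each midpoint. The total deviation is at least $1/8$ for large $n$.

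We use two known facts about an LDS $(X,d,\mu)$.

- **(L1)** If $A\subset X$ is measurable, then $d(y,A)=o(d(x,y))$ as $y\to x$ for a.e. $x\in A$, and $(A,d,\mu|_A)$ is an LDS. See [BS] and [BW, §2.2].
- **(L2)** Suppose $X$ is compact and $\mu$ has no atoms. A Borel set $Z$ is null if $|\beta^{-1}(Z)|=0$ for every bi-Lipschitz map $\beta$ from a compact subset of $\mathbb R$ into $X$. This follows from the existence of Alberti representations [B, Theorem 6.6 and Remark 4.10].

### Step 1. Graphs detect null sets

In this section a *graph* is a Lipschitz map $\gamma:S\to X$, with $S\subset[0,1]$ compact and $\pi(\gamma(t))=t$. We claim that, for $X\subset M$, it suffices to test graphs in (L2).

Let $\beta=(\beta_0,\beta_1,\dots)$ be bi-Lipschitz. At each point, $\beta_n$ equals $0$ or $g_n\circ\beta_0$. So $|\beta_n'|\le|\beta_0'|$ a.e. At a density point $u$ of $\{\beta_0'=0\}$ we would have $|\beta_n(u')-\beta_n(u)|=o(|u'-u|)$ uniformly in $n$, contradicting the bi-Lipschitz property. Thus $\beta_0'\ne0$ a.e.

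Almost all of the domain is therefore covered by countably many compact sets on which $\beta_0$ is bi-Lipschitz. Each gives a graph $\beta\circ\beta_0^{-1}$, which proves the claim. In particular, under the hypotheses of (L2), $\pi_\#\mu$ is absolutely continuous.

### Step 2. Cells and windows

Let $X\subset M$ be an LDS. We show that almost all of $X$ is covered by countably many sets on which $\pi$ is bi-Lipschitz. Suppose not. By exhaustion and (L1), we may assume that $X$ is compact, $\mu(X)>0$, and
$$\pi\text{ is not bi-Lipschitz on any set of positive measure.}\tag{10}$$
In particular $\mu$ has no atoms.

Since $|\{w_n<2^{-n}\}|\le2^{1-n}$, Step 1 and Borel–Cantelli let us shrink $X$ so that, for some $N$, we have $w_n\ge2^{-n}$ on $\pi(X)$ for all $n\ge N$. Then $\pi(X)$ contains no dyadic rational, and
$$g_n\ge4^{-n}\ell_n=4^{n+1}\ell_{n+1}\quad\text{on }\pi(X)\qquad(n\ge N).\tag{11}$$
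Shrinking again, we represent all points of $X$ with the same digits $\sigma_1,\dots,\sigma_{N-1}$. By (11), the other digits are determined by the point.

For $n\ge N$, an *$n$-cell* $Q$ consists of the points of $X$ with prescribed $\sigma_1,\dots,\sigma_{n-1}$ and with time in a prescribed $n$-interval $J_Q$. The digit $\sigma_n$ divides $Q$ into *halves* $Q^0$ and $Q^1$. Cells are nested, are open and closed in $X$, and have diameter at most $\ell_n$. We may assume that $X$ is a single $N$-cell.

Let $x\ne y$ have times $t,s$, and let $n$ be the last level at which they share a cell. There are two cases.

- **(I)** They lie in different halves of that cell. Then (11) gives $\ell_{n+1}\le d(x,y)\le g_n(t)+|s-t|$.
- **(II)** They lie in the same half. Then a multiple of $\ell_{n+1}$ lies between $s$ and $t$. For $k>n$, both $g_k(s)$ and $g_k(t)$ are at most $\min(\ell_k,|s-t|^2/\ell_k)$. Hence $d(x,y)=|s-t|$.

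In either case, comparison with geometric series gives
$$\sum_{k>n}\big(g_k(s)+g_k(t)\big)\le\min\big(\ell_{n+1},\,8d(x,y)\big).\tag{12}$$

A *box of level $n$* is a pair $(Q,I)$, where $Q$ is an $n$-cell and $I\subset J_Q$ is a dyadic interval with $|I|>\ell_{n+1}$. Its points are those of $Q\cap\pi^{-1}(I)$. Order boxes by inclusion of both entries. Two boxes with a common point are then comparable. Call the box a *$j$-window* if
$$w_n\le2^{-j}\ \text{ and }\ g_n\le2^{-j}|I|\quad\text{on }I,\tag{W1}$$
$$|I\cap\pi(Q^0)\cap\pi(Q^1)|\ge\tfrac34|I|.\tag{W2}$$

### Step 3. For each $j\ge1$, almost every point lies in $j$-windows of arbitrarily high level

Otherwise, some compact set $K$ of positive measure meets no $j$-window of level at least $n_0$. Put $\kappa=2^{-j-4}$. For positive integers $L,p$, let $K_{L,p}$ be the set of $x\in K$ that lie on an $L$-Lipschitz graph $\gamma:S\to K$ with
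$$|H\setminus S|\le\frac{\kappa^2}{8L}|H|\quad\text{for all intervals }H\ni\pi(x)\text{ with }|H|\le1/p.$$
By Lebesgue's density theorem and Step 1, the closures of these sets cover almost all of $K$. So we can choose $L,p$ and a cell $C$ such that the closure of $K_{L,p}\cap C$ has positive measure. We take $C$ of level $n_1\ge\max(n_0,j+4)$ with $\ell_{n_1}\le1/p$.

By (10), there are $x,y\in K_{L,p}\cap C$, with times $t,s$, such that $d(x,y)>2|s-t|$. They are in case (I), for some $n$-cell $Q$ with $n\ge n_1$. Hence $|s-t|<g_n(t)$, and so
$$w_n(s)\ge w_n(t)-w_n(t)^2\ge w_n(t)/2 .$$

Put $w=\min(w_n(t),\kappa)$ and $a=w^2\ell_n$. Then $a\ge4^{-n}\ell_n>\ell_{n+1}$. Choose $t^*\in J_Q$ with $w_n(t^*)=w$, taking $t^*=t$ if $w=w_n(t)$. Choose a dyadic interval $I\ni t^*$ with
$$2^{j+2}a\le|I|<2^{j+3}a .$$
Then $|I|<w\ell_n/2$. So $I\subset J_Q$, and $w/2\le w_n\le3w/2$ on $I$. Thus $(Q,I)$ is a box satisfying (W1).

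Let $H\subset J_Q$ be the convex hull of $I\cup\{s,t\}$. Since $w_n$ is concave on $J_Q$, we have $g_n\ge a/4$ on $H$. Also $|H|\le a/\kappa^2$. Indeed, if $w=\kappa$ this says $|H|\le\ell_n$, and otherwise $t\in I$ and $|H|\le|I|+a$.

Let $\gamma:S\to K$ be the graph through $x$, or through $y$, given by the definition of $K_{L,p}$. Then $|H\setminus S|\le a/(8L)$. So any two points of $S\cap H$ are linked by a finite chain in $S\cap H$ with steps shorter than $a/(4L)$.

On the other hand, two points of $X$ with times in $H$ that differ in a digit $\sigma_k$, $k\le n$, are at least $a/4$ apart. This follows from $g_n\ge a/4$ if $k=n$, and from (11) if $k<n$. Hence $\gamma(S\cap H)$ stays in one half of $Q$.

The two graphs therefore lie in opposite halves over $H$, and each omits a subset of $I$ of measure at most $a/8$. So (W2) holds, and $(Q,I)$ is a $j$-window meeting $K$. This is a contradiction.

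### Step 4. Too many independent functions

Let $\mathcal W_1$ be the family of maximal $1$-windows. Let $\mathcal W_{j+1}$ consist of the maximal elements among the $(j+1)$-windows that lie in a member of $\mathcal W_j$ of strictly smaller level. Each $\mathcal W_j$ is disjoint, and by Step 3 it covers almost all of $X$. A point lies in at most one selected window of each level.

For $W=(Q,I)\in\mathcal W_j$ of level $n$, put
$$f_W(x)=\min\big\{x(n),\ 2^{-j}\operatorname{dist}(\pi(x),\mathbb R\setminus I)\big\}\quad\text{on }Q,$$
and $f_W=0$ off $Q$. This function vanishes off $W$. For a sequence $\lambda=(\lambda_j)$ in $[-1,1]$, put
$$f_\lambda=\sum_j\lambda_j\sum_{W\in\mathcal W_j}f_W .$$

To see that $f_\lambda$ is Lipschitz, take $x,y,t,s,n$ as in Step 2 and split $f_\lambda(x)-f_\lambda(y)$ by level.

- A window of level below $n$ contains neither point, or contains both in the same half. By (W1), these windows contribute at most $\sum_j2^{1-j}|s-t|=2|s-t|$.
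- At most two windows of level $n$ contribute, each at most $d(x,y)$.
- Higher levels contribute at most $8d(x,y)$, by (12).

Define the *core* of $W=(Q,I)$ to be the set of its points whose time lies in the middle half of $I$ and in $\pi(Q^0)\cap\pi(Q^1)$. By (W2), these times have measure at least $|I|/4$.

Let $x$ be in the core of a window $W\in\mathcal W_j$ of level $n$. Choose $y$ in the other half of $Q$ with the same time $t$. Then $d(x,y)=g_n(t)$, and (W1) gives $|f_W(x)-f_W(y)|\ge g_n(t)/4$. Lower levels contribute nothing to $f_\lambda(x)-f_\lambda(y)$, and higher levels contribute at most $\ell_{n+1}$. By (11),
$$|f_\lambda(x)-f_\lambda(y)|\ge\big(\tfrac14|\lambda_j|-4^{-n-1}\big)\,d(x,y).\tag{13}$$

We claim that, for any infinite $A\subset\mathbb N$, almost every point lies in the core of a member of $\mathcal W_j$ for infinitely many $j\in A$. Fix $j_0$. Let $Z$ be the set of points covered by every $\mathcal W_j$ but lying in no core with $j\in A$, $j\ge j_0$.

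Let $\gamma:S\to X$ be an $L$-Lipschitz graph with $\gamma(t)\in Z$, and let $(Q,I)\in\mathcal W_j$, of level $n$, contain $\gamma(t)$. By (11), points of $X$ that differ in a digit before the $n$th are at least $4^n\ell_n$ apart. So $\gamma(S\cap I)\subset Q$ once $4^n>L$. For large $j\in A$, the set $\gamma^{-1}(Z)$ therefore omits a quarter of $I$. Thus $\gamma^{-1}(Z)$ contains none of its density points and is null. By Step 1, $\mu(Z)=0$, which proves the claim.

Now take a chart of positive measure, of dimension $k$. Take $k+1$ disjoint infinite subsets of $\mathbb N$, and the functions $f_\lambda$ given by their indicator sequences. At a.e. point of the chart, some linear combination of these functions, with largest coefficient of modulus $1$, has zero differential. By (13) and the claim, at a.e. point every such combination has pointwise Lipschitz constant at least $1/4$. This contradiction proves the covering assertion of Step 2.

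### Step 5. Conclusion

Return to an arbitrary LDS $X\subset M$. By (L1), atoms are isolated points, so their tangent cones are points. Almost all of the rest is covered by countably many compact sets $A$ without atoms on which $\pi$ is bi-Lipschitz.

By (L1), $X$ and $A$ have the same tangent cones at a.e. $x\in A$. By Step 1, $\pi(x)$ is a density point of $\pi(A)$ for a.e. $x\in A$. At such points, the blow-up of $\pi$ is a bi-Lipschitz map of each tangent cone onto $\mathbb R$.

Finally, suppose that (1) holds with $\omega$ bounded and that (a) holds for real-valued functions. Then $\int_{E_x}ds/s<\infty$. So for all small $r$ there is $r'\in[r,2r]\setminus E_x$, and
$$\operatorname{err}_f(x,r)\le2\operatorname{err}_f(x,r')\to0 .$$
Hence $X$ is an LDS. Its chart is $\pi$ where $\pi$ has nonzero pointwise Lipschitz constant, and is zero-dimensional elsewhere. At a.e. point its tangent cones contain no circle, so (d) fails. ∎

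## 5. Proof of Theorem C

Let $M_D$ be the space $M_g$ of §4 for
$$g=\max\{\operatorname{dist}(\cdot,\mathbb Z),\ 1/(2D)\}.$$
If $\tau$ is an $n$-neighbour of $\sigma$, then
$$\max\{|s-t|,\ \ell_n/(2D)\}\le d(\Psi(\sigma,t),\Psi(\tau,s))\le\max\{|s-t|,\ \ell_n/2\},$$
while $\ell_n/2\le|\sum_k(\sigma_k-\tau_k)\ell_k|\le2\ell_n$. So $\Psi(\sigma,t)\mapsto(t,\sum_k\sigma_k\ell_k)$ embeds $M_D$ in $\mathbb R^2$.

Let $f$ map $M_D$ to an RNP space, with $d(x,y)\le\|f(x)-f(y)\|\le Cd(x,y)$. Apply Lemma 1 to $F=f\circ\Psi$, with $l_n=\ell_n$. Let $u$ be an endpoint, and $m$ the midpoint, of an $n$-interval containing $t$.

The curves $\Psi(\sigma,\cdot)$ and $\Psi(\sigma^n,\cdot)$ are at distance $\ell_n/(2D)$ at time $u$, and at distance $\ell_n/2$ at time $m$. By (2),
$$\frac{\ell_n}2\le\|F(\sigma^n,m)-F(\sigma,m)\|\le\|F(\sigma^n,u)-F(\sigma,u)\|+4\varepsilon_n\ell_n\le\Big(\frac C{2D}+4\varepsilon_n\Big)\ell_n .$$
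Letting $n\to\infty$ gives $C\ge D$.

Each $M_D$ has diameter $1$. Let $Z$ be the disjoint union of the $M_D$, $D\in\mathbb N$, with points of different pieces at distance $1$. It is complete, separable and locally compact, and it embeds in no RNP space. Rescale and translate the planar embedding of each piece so that it is $1$-Lipschitz with image in the unit disc. Together these maps form a Lipschitz, locally bi-Lipschitz map $Z\to\mathbb R^2$. ∎

## 6. Proof of Theorem D

Since $Y$ is reflexive, it has the RNP. So (i) implies (ii).

### 6.1. (ii) implies (iii)

We prove that *every compact metric space $K$ that is not collapsing embeds in $Y$.* No dimension bound is needed here.

There are $\varphi:K\to\mathbb R^k$, $\eta>0$, and numbers $r(A)>0$ with the following property: no pair with $0<d(y,z)\le r(A)$ and $|\varphi(y)-\varphi(z)|\le\eta d(y,z)$ is $(A,\eta)$-joined in $K$.

Let $0<\varepsilon<1$ and $\delta>0$. Give a step from $x$ to $x'$ the cost $\varepsilon d(x,x')$ if $d(x,x')\le\delta$, and $d(x,x')$ otherwise. Let $d_{\varepsilon,\delta}(y,z)$ be the infimal cost of a finite chain in $K$ from $y$ to $z$. This is a metric with $d_{\varepsilon,\delta}\le d$, and $d_{\varepsilon,\delta}\le\varepsilon d$ on pairs at distance at most $\delta$.

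**Claim.** *If $d_{\varepsilon,\delta}(y,z)<\eta d(y,z)$ for all $\delta>0$, then $y,z$ are $(\eta/\varepsilon,\eta)$-joined in $K$.*

For $\delta=1/m$, take a chain $(x_i)$ of cost below $\eta d(y,z)$. Let $t_i$ be its length up to $x_i$. Its total length is at most $\eta d(y,z)/\varepsilon$, and its steps longer than $1/m$ have total length at most $\eta d(y,z)$.

Along a subsequence, the finite sets $\{(t_i,x_i)\}$ converge in the Hausdorff metric to the graph of a $1$-Lipschitz map $\gamma:S\to K$. Here $\{0,l\}\subset S\subset[0,l]$, $\gamma(0)=y$, $\gamma(l)=z$ and $l\le\eta d(y,z)/\varepsilon$.

For large $m$, any fixed finite union of nondegenerate compact intervals in $[0,l]\setminus S$ is covered by steps longer than $1/m$. Hence $|[0,l]\setminus S|\le\eta d(y,z)$. This proves the claim.

We now choose radii $r_j$, numbers $\delta_j>0$ and maps $u_j$, for $j\ge1$, so that
$$r_j\le r(2^j\eta),\qquad r_{j+1}\le r_j/2,\qquad r_{j+2}\le\delta_j .$$
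Start with any admissible $r_1,r_2$. Once $r_j$ and $r_{j+1}$ are chosen, consider the compact set
$$P_j=\{(y,z):\ r_{j+1}\le d(y,z)\le r_j,\ \ |\varphi(y)-\varphi(z)|\le\eta d(y,z)\}.$$
For $(y,z)\in P_j$, the claim gives $\delta$ with $d_{2^{-j},\delta}(y,z)\ge\eta d(y,z)$. The function $u=\min\{d_{2^{-j},\delta}(y,\cdot),r_j\}$ then satisfies $|u(y')-u(z')|>\frac\eta2d(y',z')$ for all $(y',z')$ near $(y,z)$.

By compactness, finitely many such functions suffice for $P_j$. They are the coordinates of a map $u_j:K\to\ell_\infty^{m_j}$. Let $\delta_j$ be the least $\delta$ used. (If $P_j$ is empty, take $u_j=0$ and $\delta_j=1$.) Then:

- $u_j$ is $1$-Lipschitz, and its coordinates take values in $[0,r_j]$;
- $\|u_j(y)-u_j(z)\|\le2^{-j}d(y,z)$ when $d(y,z)\le\delta_j$;
- $\|u_j(y)-u_j(z)\|\ge\frac\eta2d(y,z)$ on $P_j$.

Choose $r_{j+2}$ and continue. Finally, let $u_0$ list the distances to the points of a finite $r_1/4$-net. It is $1$-Lipschitz for the supremum norm, and $\|u_0(y)-u_0(z)\|\ge d(y,z)/2$ when $d(y,z)\ge r_1$.

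Suppose $r_{j+1}\le d(y,z)\le r_j$. Splitting the sum into $i\le j-2$, $i\in\{j-1,j\}$ and $i>j$ gives
$$\sum_{i\ge1}\|u_i(y)-u_i(z)\|\le d(y,z)+2d(y,z)+2r_{j+1}\le5d(y,z).$$
If $d(y,z)\ge r_1$, the sum is at most $2r_1\le2d(y,z)$. So $(\varphi,u_0,u_1,\dots)$ is a Lipschitz map into an $\ell_2$-sum that is isomorphic to a subspace of $Y$.

For every pair $y,z$, one component separates them by at least $\frac12\min(\eta,1)\,d(y,z)$. So the map is an embedding.

### 6.2. (iii) implies (i)

A *fragment* is a bi-Lipschitz map defined on a compact subset of $\mathbb R$. We use the following result [BES, Theorems 1.2 and 5.5].

> In a complete separable space of finite Hausdorff dimension with a nonzero finite Borel measure, there are a Borel set $U$ of positive measure and a Lipschitz map $\varphi$ to some $\mathbb R^k$, $k\ge0$, with the following property. For every real Lipschitz function $h$, there are a Borel map $\xi:U\to(\mathbb R^k)^*$ and a null set $N$ such that $(h\circ\gamma)'(t)=\xi(\gamma(t))\,(\varphi\circ\gamma)'(t)$ a.e., for every fragment $\gamma$ in $U\setminus N$.

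Suppose (i) fails. Then a compact set of positive measure has a map $f$ into a separable RNP space $B$ with
$$d(y,z)\le\|f(y)-f(z)\|\le Ld(y,z).$$
Apply the quoted result to this compact set. We need its vector-valued form, which is due to [CES]. We include a derivation to record measurability.

Let $(b_i)$ be a norming sequence in $B^*$, and let $\xi_i$ correspond to $b_i\circ f$. Remove the associated null sets from $U$. For $x\in U$, the set
$$\{(v,w)\in\mathbb R^k\times B:\ b_i(w)=\xi_i(x)v\text{ for all }i\}$$
is the graph of a linear map on a subspace $V_x\subset\mathbb R^k$. Extend this map by zero on $V_x^\perp$ to obtain $D_x:\mathbb R^k\to B$.

The displayed condition is Borel in $(x,v,w)$. By the measurable projection theorem, $x\mapsto\operatorname{dist}(u,V_x)$ is measurable for each $u\in\mathbb R^k$. Hence so is the orthogonal projection $\Pi_x$ onto $V_x$. Since $b_i\circ D_x=\xi_i(x)\circ\Pi_x$, the map $x\mapsto D_x$ is measurable.

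By the RNP, $(f\circ\gamma)'$ exists a.e. Therefore
$$(f\circ\gamma)'(t)=D_{\gamma(t)}(\varphi\circ\gamma)'(t)\quad\text{a.e.}\tag{14}$$
for every fragment in $U$. The same holds for every Lipschitz map $\gamma$ from a compact subset of $\mathbb R$ into $U$. Indeed, both sides vanish a.e. where the metric derivative is zero, and almost all of the rest of the domain is covered by countably many compact sets on which $\gamma$ is bi-Lipschitz [K].

By Lusin's theorem, $x\mapsto D_x$ is continuous on a compact set $K\subset U$ of positive measure. Put $C=\max_K\|D_x\|$ and $\Lambda=L+C\operatorname{Lip}\varphi$.

Let $y,z$ be $(A,\eta)$-joined in $K$ by $\gamma:S\to K$. Extend $(f-D_y\varphi)\circ\gamma$ affinely across the gaps of $S$. Its derivative has norm at most $\Lambda$ on the gaps. By (14), a.e. on $S$ it has norm at most
$$\operatorname{Lip}\varphi\cdot\sup\{\|D_x-D_y\|:\ x\in K,\ d(x,y)\le Ad(y,z)\}.$$
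Integrating, and using the uniform continuity of $D$ on $K$, we obtain the differentiation estimate
$$\|f(z)-f(y)-D_y(\varphi(z)-\varphi(y))\|\le(\Lambda\eta+o(1))\,d(y,z)$$
as $d(y,z)\to0$ with $A$ fixed.

If also $|\varphi(y)-\varphi(z)|\le\eta d(y,z)$, this gives $1\le(C+\Lambda)\eta+o(1)$. Take $\eta<1/(C+\Lambda)$. Then for no $A$ can such pairs be arbitrarily close. So $K$ is not collapsing, and (iii) fails. ∎

## References

[AGPP] R. J. Aliaga, C. Gartland, C. Petitjean, A. Procházka, *Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions*, Trans. Amer. Math. Soc. 375 (2022), 3529–3567.

[B] D. Bate, *Structure of measures in Lipschitz differentiability spaces*, J. Amer. Math. Soc. 28 (2015), 421–482.

[BES] D. Bate, S. Eriksson-Bique, E. Soultanis, *Fragment-wise differentiable structures*, arXiv:2402.11284.

[BL] F. Baudier, G. Lancien, *Tight embeddability of proper and stable metric spaces*, Anal. Geom. Metr. Spaces 3 (2015), 140–156.

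[BS] D. Bate, G. Speight, *Differentiability, porosity and doubling in metric measure spaces*, Proc. Amer. Math. Soc. 141 (2013), 971–985.

[BW] D. Bate, P. Wald, *Shortcut Laakso spaces, pure PI unrectifiability and differentiability of Lipschitz functions*, arXiv:2510.25715.

[CES] I. Caamaño, S. Eriksson-Bique, E. Soultanis, *Embeddability and rectifiability of Lipschitz differentiability spaces*, arXiv:2609.06700.

[CK] J. Cheeger, B. Kleiner, *Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon–Nikodým property*, Geom. Funct. Anal. 19 (2009), 1017–1028.

[DE] G. C. David, S. Eriksson-Bique, *Infinitesimal splitting for spaces with thick curve families and Euclidean embeddings*, arXiv:2006.10668.

[EJ] S. Eriksson-Bique, N. Joutsenlahti, *Quantitative non-embeddability theorems and metric embeddings of slit carpets*, arXiv:2605.27026.

[G] C. Gartland, *Thick families of geodesics and differentiation*, arXiv:1904.02315.

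[K] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994), 113–123.

[O] M. Ostrovskii, *Radon–Nikodým property and thick families of geodesics*, J. Math. Anal. Appl. 409 (2014), 906–910.
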